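\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathsf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\step}[1]{\par\smallskip\underline{\textit{#1}}:}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{State Masking Over a Compound Channel Unknown to the Transmitter: An Undecidable Capacity and a Square-Root Key Threshold}
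\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter communicates over one of two discrete memoryless channels without knowing which, and the output must not reveal the channel in use. Wang and Wornell left open the capacity of this problem for stochastic encoders. We prove that this capacity has no single-letter formula, nor a formula with any fixed number of letters, already for $144$ inputs and $27$ outputs. For some larger fixed alphabets, no algorithm decides whether the capacity of a channel with rational entries reaches a fixed integer number of bits. Both statements remain true if the legitimate parties share $O(\sqrt n)$ key bits, where $n$ is the blocklength. This order is sharp: for keys that grow faster than $\sqrt n$, we give a single-letter formula for every pair of channels and every key rate, including rate zero. On a simple binary-input channel, crossing the threshold raises the capacity from zero to its value without masking.
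\end{abstract}

\section{Introduction}

This paper studies the capacity of a compound channel whose state has to be kept from an adversary. The state of a link can betray the location or the identity of the transmitter, and the aim of \emph{state masking} is to deliver a message without disclosing it. Salehkalaibar, Yassaee, Tan and Ahmadipour~\cite{SYTA} considered two states that are known to the transmitter, and they established a square-root law using a key whose length is of order $\sqrt n$. In the classical compound channel~\cite{BBT}, however, the transmitter does not know the state. Wang and Wornell~\cite{WW20} examined masking for several state models and kinds of encoder, and found a single-letter capacity in every case but one. In the remaining case the state is constant, the transmitter does not know it, and the encoder may randomize. This is the case we treat.

More precisely, one of two channels $W_1,W_2$ is in force for a whole block of length $n$. A single stochastic encoder must serve both, and the two output distributions must be asymptotically indistinguishable. We show that the formula sought in~\cite{WW20} does not exist, and that comparing the capacity with a fixed rate is undecidable. We also find how much shared key removes the difficulty. A key of length $O(\sqrt n)$ does not, while a key that grows faster than $\sqrt n$ leads to a single-letter formula.

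The reason is that masking codes behave like orbits of a dynamical system. Suppose that the input distributions $\mu_1,\dots,\mu_J$ on $\cX^n$ all convey the same message, and that $\mu_j$ in state~2 produces the same output as $\mu_{j+1}$ in state~1. If the encoder picks $j$ uniformly at random, the two output mixtures differ only in their end terms. Their total variation distance is then at most $1/J$. The links in this chain are linear conditions. We build channels on which a code of the highest conceivable rate must also make two output components nearly independent. Independence is a quadratic condition, and it lets us program the chain to follow a rotation of the circle or a Turing machine. A long key makes chains unnecessary, since both outputs can then be made nearly i.i.d. We use hypercontractivity to show that a key of length $O(\sqrt n)$ offers no such shortcut.

\subsection{Related Works}

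Merhav and Shamai~\cite{MS} introduced state masking for i.i.d.\ states. Wang and Wornell~\cite{WW20,WW24} required the output to be nearly independent of the state, and Gaussian fading versions were studied in~\cite{Lev}. For our setting without a key, the results of~\cite{WW20} give two bounds. The lower bound is the largest $I(U;Y)$ over auxiliary variables for which the channel from $U$ to $Y$ is the same in both states. The upper bound is the capacity when the transmitter knows the state. Neither is tight in general, and to our knowledge the case has remained open.

The work~\cite{SYTA} uses a deterministic encoder that knows the state, and it bounds the throughput and key length on the scale $\sqrt n$ at a fixed total variation distance. Its methods come from covert communication~\cite{Bash,WWZ,Bloch}, where the total variation criterion was analyzed in~\cite{TB,ZZL}. We keep the two states, the shared key and the common output of~\cite{SYTA}, but ask for positive rates. The combination of a key with channel resolvability in our Theorem~\ref{thm:long} follows~\cite{HK,Bloch}, and its converse uses the identity of Csisz\'ar and K\"orner~\cite{CK}. A related conflict between decodability and resolvability was observed for random wiretap codes in~\cite{BL}.

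K\"orner~\cite{Korner} raised the question of what a single-letter characterization is. For channels with memory, capacity is uncomputable~\cite{EP}, and Agarwal~\cite{Agarwal} deduced that it has no finite-letter formula; see~\cite{Majumdar} for feedback. Undecidability is also known for network coding~\cite{Li} and for limits of entropy functions~\cite{Yashfe}. These results rely on channel memory or on many terminals or variables. Our channel is memoryless and has one transmitter, one receiver and two states. We exclude formulas by means of Wilkie's theorem~\cite{Wilkie}; a similar question, whether entropy regions are semialgebraic, is discussed in~\cite{GMM}. We store Turing machine tapes in real numbers as in~\cite{Moore}, and we reduce from Hooper's theorem~\cite{Hooper} as was done for piecewise affine systems in~\cite{Blondel}.

\subsection{Main Contributions}

\begin{itemize}
\item With no key, or a key of length $O(\sqrt n)$, the masking capacity has no finite-letter formula and is undecidable on fixed alphabets (Theorem~\ref{thm:main}).
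\item With a longer key, we determine the capacity for every pair of channels and every key rate (Theorem~\ref{thm:long}).
\item We give a keyless coding scheme based on chains (Theorem~\ref{thm:lower}) and a converse that withstands $O(\sqrt n)$ key bits (Theorem~\ref{thm:upper}). For a class of channels that simulate dynamical systems, we find exactly when the top rate is achievable (Theorem~\ref{thm:sim}).
\end{itemize}

\subsection{Notation}

Logarithms are natural, and $h_{\mathrm b}$ is the binary entropy function. We abbreviate probability mass function to pmf and discrete memoryless channel to DMC. The product of two pmfs is $p\otimes p'$, and the $n$-fold product of $Q$ is $Q^{\times n}$. The total variation distance is $\TV(P,Q)=\frac12\|P-Q\|_1$, relative entropy is $D(P\|Q)$, and $\chi_2(P\|Q)=\sum_y P(y)^2/Q(y)-1$. The symbol $\overset{d}{=}$ denotes equality in distribution. Throughout, $\Theta$ is uniform on $\{1,\dots,n\}$ and independent of everything else. We often use the fact that two pmfs on a set $\mathcal A$ at total variation distance $\delta$ have entropies within $\delta\log|\mathcal A|+\log 2$ of each other.

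\subsection{Organization}

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:results} states and proves the theorems and gives examples. Section~\ref{sec:concl} concludes, and the appendices prove the lemmas.

\section{System Model and Definitions}\label{sec:model}

A compound channel is a pair of DMCs $W_1,W_2$ with finite input alphabet $\cX$ and finite output alphabet $\cY$. The message $M\in\cM$ and the key $K\in\cK$ are independent and uniform, and we write $T\triangleq(M,K)$. The adversary sees the same output as the receiver. It knows the code but not the key.

\begin{definition}
A code of blocklength $n$ consists of a stochastic encoder $f(x^n|m,k)$, which does not depend on the state, and decoders $g_s\colon\cY^n\times\cK\to\cM$ for $s\in\{1,2\}$. Let $Y_s^n$ be the output in state $s$ and $Q_s^n$ its distribution. The error probability is
\[
P_{\mathrm e}\triangleq\max_{s,m,k}\PP\big(g_s(Y_s^n,k)\ne m\,\big|\,T=(m,k)\big).
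\]
\end{definition}

\begin{definition}
Let $\ell=(\ell_n)$ be a sequence of nonnegative numbers. A rate $R$ is achievable with key budget $\ell$ if there is a sequence of codes with
\[
\log|\cK|\le\ell_n,\qquad \liminf_{n\to\infty}\frac1n\log|\cM|\ge R,\qquad P_{\mathrm e}\to0,\qquad \TV(Q_1^n,Q_2^n)\to0 .
\]
The \emph{masking capacity} $C_\ell$ is the supremum of the achievable rates, or zero if there are none. The budget is \emph{short} if $\ell_n=O(\sqrt n)$, which includes the keyless case $\ell_n=0$. It is \emph{long with rate} $\rho\in[0,\infty]$ if $\ell_n/\sqrt n\to\infty$ and $\ell_n/n\to\rho$.
\end{definition}

If $C_\ell>0$, a diagonal argument shows that $C_\ell$ is itself achievable. Fano's inequality gives $\log|\cM|=O(n)$ whenever $P_{\mathrm e}\to0$. A maximum over an empty set is read as zero.

\begin{remark}\label{rem:variants}
All our coding schemes have $g_1=g_2$ and vanishing maximal error. All our converses allow $g_1\ne g_2$ and use only the average error. The theorems therefore hold under either error criterion, whether or not the receiver knows the state. Also, for a random state $S$ with a fixed nondegenerate prior, $I(S;Y^n)\to0$ is equivalent to $\TV(Q_1^n,Q_2^n)\to0$. Hence the keyless case covers the problem of~\cite{WW20}.
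\end{remark}

\begin{definition}
The channel is \emph{regular} if $\cY$ can be partitioned into blocks so that the support of every row $W_s(\cdot|x)$ is exactly one block.
\end{definition}

For instance, a channel with positive transition probabilities is regular.

\begin{definition}\label{def:formula}
Fix $\cX$ and $\cY$. A real function of $(W_1,W_2)$ has a \emph{finite-letter formula} if its graph is defined by a first-order formula over the real numbers. Such a formula is built from real constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives and quantifiers over real variables.
\end{definition}

This notion is deliberately broad. It contains every finite nesting of suprema and infima over joint pmfs of finitely many variables with bounded alphabets. The objectives and constraints may be any polynomials in probabilities and entropies, and they may involve any fixed number of channel uses. The formula may also depend arbitrarily on $|\cX|$ and $|\cY|$.

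\section{Main Results and Discussions}\label{sec:results}

We first state the main theorem and then settle the case of a long key. Next we develop bounds for short keys and use their ingredients to prove the main theorem. Examples follow.

\subsection{No Formula and No Algorithm for a Short Key}

\begin{theorem}\label{thm:main}
Let $\ell$ be any short key budget.
\begin{enumerate}
\item[(a)] There is an explicit family of channels with $|\cX|=144$ and $|\cY|=27$, indexed by an angle $\alpha\in(0,\pi]$, such that $C_\ell=\log3$ if $2\pi/\alpha$ is an integer and $C_\ell<\log3$ otherwise. On these alphabets, $C_\ell$ has no finite-letter formula.
\item[(b)] There are fixed alphabets $\cX,\cY$ and a fixed integer $k$ such that no algorithm, given $W_1,W_2$ with rational entries, decides whether $C_\ell\ge k\log 2$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:sim}.

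\subsection{The Capacity With a Long Key}

In single-letter expressions, $Y_s$ is the output of $W_s$ on input $X$, and it depends on the auxiliary variables only through $X$.

\begin{theorem}\label{thm:long}
For every pair of channels and every long key budget with rate $\rho$,
\begin{equation}\label{eq:long}
C_\ell=\max\Big\{\min_{s}I(U;Y_s)\;:\;P_{Y_1}=P_{Y_2},\ \ |I(U;Y_1)-I(U;Y_2)|\le\rho\Big\},
\end{equation}
where the maximum is over $P_{UX}$ with $|\mathcal U|\le|\cX|+1$.
\end{theorem}

Since \eqref{eq:long} is a finite-letter formula, the order $\sqrt n$ in Theorem~\ref{thm:main}(a) cannot be increased. The proof uses the soft-covering lemma.

\begin{lemma}[{\cite[Corollary VII.2]{Cuff}}]\label{lem:soft}
Let $P_{UY}$ be a pmf and $\imath(u;y)=\log\frac{P_{Y|U}(y|u)}{P_Y(y)}$. If $U(1),\dots,U(L)$ are drawn independently from $P_U$, then for every $\tau$,
\[
\E\,\TV\Big(\frac1L\sum_{l}P_{Y|U}(\cdot|U(l)),\,P_Y\Big)\le\PP\big(\imath(U;Y)>\tau\big)+\frac12\sqrt{e^\tau/L}.
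\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:long}]
The key has to bridge the gap between the size of a decodable codebook and the size of one whose output looks i.i.d.

\step{Preparations} Fix a feasible $P_{UX}$ with $I_s\triangleq I(U;Y_s)>0$ for both $s$, and let $Q$ be the common output pmf. If $\rho=0$, then $I_1=I_2$. If $\rho>0$, we may assume $|I_1-I_2|<\rho$, because erasing $U$ with a small probability multiplies $I_1$ and $I_2$ by the same factor. In both cases there is $\gamma_n=o(n)$ with $\gamma_n/\sqrt n\to\infty$ and $n|I_1-I_2|+5\gamma_n\le\ell_n$ for large $n$. Set
\[
|\cM|=\big\lceil e^{n\min_sI_s-2\gamma_n}\big\rceil,\qquad|\cK|=\big\lceil e^{n|I_1-I_2|+4\gamma_n}\big\rceil .
\]

\step{Encoding and Decoding} Draw the words $u^n(m,k)$ independently from $P_U^{\times n}$. The encoder passes $u^n(m,k)$ through $P_{X|U}$. Let $\imath_s$ be the $n$-letter information density of $P_{UY_s}$. The decoder outputs the unique $m$ with $\max_s\imath_s(u^n(m,k);y^n)\ge n\min_sI_s-\gamma_n$. By Chebyshev's inequality, the true message passes this test with probability $1-o(1)$. By Markov's inequality, any other message passes with probability at most $2e^{-n\min_sI_s+\gamma_n}$. Thus the expected average error vanishes. Lemma~\ref{lem:soft} with $\tau=n\max_sI_s+\gamma_n$ gives $\E\,\TV(Q_s^n,Q^{\times n})\to0$ for both $s$.

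\step{Expurgation} Fix codebooks for which both distances vanish and the two average errors sum to at most $\epsilon_n\to0$. Call $(m,k)$ bad if its error exceeds $\epsilon_n^{1/2}$ in some state. Discard each key for which more than a fraction $\epsilon_n^{1/4}$ of the messages are bad. This removes at most a fraction $\epsilon_n^{1/4}$ of the keys. For every other key, keep $\lceil(1-\epsilon_n^{1/4})|\cM|\rceil$ good messages and renumber them. The maximal error now vanishes. A fraction $1-o(1)$ of the pairs remains, so each $Q_s^n$ changes by $o(1)$ in total variation.

\step{Converse} Take codes that achieve $R$, and let $Y_1^n,Y_2^n$ be conditionally independent given $X^n$. By Fano's inequality,
\begin{equation}\label{eq:fano}
\log|\cM|-o(n)\le I(T;Y_s^n)\le\log|\cM|+\ell_n .
\end{equation}
Masking gives $H(Y_1^n)-H(Y_2^n)=o(n)$. Hence $|H(Y_1^n|T)-H(Y_2^n|T)|\le\ell_n+o(n)$. Put $U_i=(T,Y_1^{i-1},Y_{2,i+1}^n)$. Telescoping $H(Y_1^i,Y_{2,i+1}^n|T)$ over $i$ yields
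\[
H(Y_1^n|T)-H(Y_2^n|T)=\sum_{i=1}^n\big[H(Y_{1,i}|U_i)-H(Y_{2,i}|U_i)\big].
\]
Let $U=(U_\Theta,\Theta)$, $X=X_\Theta$ and $Y_s=Y_{s,\Theta}$, so that $U-X-Y_s$ is a Markov chain. Masking implies $\TV(P_{Y_1},P_{Y_2})\to0$, and therefore $|I(U;Y_1)-I(U;Y_2)|\le\ell_n/n+o(1)$. The chain rule, applied forwards for $s=1$ and backwards for $s=2$, gives $I(T;Y_s^n)\le nI(U;Y_s)$. By the support lemma~\cite[Appendix C]{EGK}, we may reduce $|\mathcal U|$ to $|\cX|+1$ while preserving $P_X$, $H(Y_1|U)$ and $H(Y_2|U)$. Any limit point of the resulting pmfs $P_{UX}$ is feasible in \eqref{eq:long} and has value at least $R$.
\end{IEEEproof}

\subsection{Lower and Upper Bounds for a Short Key}

The next theorem turns the chains of the introduction into a coding scheme. The variables $V_1,V_2$ describe one link. The variables $U_1,U_2$ form a second layer, in which $U_s$ is visible in state $s$ and is hidden by randomization in the other state. This layer resembles coding for two confidential messages~\cite{LMSY}.

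\begin{theorem}\label{thm:lower}
Let $V_1,V_2$ take values in a compact metric space and $U_1,U_2$ in a finite set. Let their joint law with $X$ have the form
\[
P_{V_1V_2}(dv_1,dv_2)\,P_{U|V}(u_1|v_1)\,P_{U|V}(u_2|v_2)\,P_{X|V_1U_1V_2U_2}(x|v_1,u_1,v_2,u_2).
\]
Assume that $(V_1,U_1,Y_1)\overset{d}{=}(V_2,U_2,Y_2)$, and that $V_2-(V_1,U_1)-Y_1$ and $V_1-(V_2,U_2)-Y_2$ are Markov chains. Then, even without a key,
\begin{equation}\label{eq:lower}
C_\ell\ge I(V_1,U_1;Y_1)-\max\big\{I(U_2;Y_1|V_1,U_1,V_2),\ I(U_1;Y_2|V_2,U_2,V_1)\big\}.
\end{equation}
\end{theorem}

The lower bound of~\cite{WW20} is the case in which $V_1=V_2$ and $U_1,U_2$ are constant.

\begin{IEEEproof}
Write the right side of \eqref{eq:lower} as $I_0-I_1$, assume that it is positive, and fix a small $\gamma>0$. Let $\Lambda(y|v,u)$ be the common conditional pmf of $Y_s$ given $(V_s,U_s)$, and let $Q$ be the common pmf of $Y_s$. Set $|\cM|=\lceil e^{n(I_0-I_1-3\gamma)}\rceil$ and $L=\lceil e^{n(I_1+\gamma)}\rceil$.

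\step{Codebook Generation} Since $V_1\overset{d}{=}V_2$, there is a stationary Markov chain whose consecutive pairs have law $P_{V_1V_2}$. For every message $m$ and position $i$, draw an independent copy $v_i(m,0),\dots,v_i(m,n)$ of this chain. For every $(m,j)$, draw $L$ words $u^n(m,j,l)$ by passing $v^n(m,j)$ independently through $P_{U|V}$. Write $c(m,j,l)=(v^n(m,j),u^n(m,j,l))$.

\step{Encoding and Decoding} To send $m$, choose $j\in\{1,\dots,n\}$ and $l,l'\in\{1,\dots,L\}$ uniformly and independently. Then pass the pair $(c(m,j-1,l),c(m,j,l'))$ through $P_{X|V_1U_1V_2U_2}$. The decoder outputs the unique $m$ that has a word $c$ with $\Lambda^n(y^n|c)\ge e^{n(I_0-\gamma)}Q^{\times n}(y^n)$. By the law of large numbers, $c(m,j-1,l)$ passes this test in state~1 and $c(m,j,l')$ passes it in state~2, each with probability $1-o(1)$. The words of the other messages are independent of the output. By Markov's inequality, the probability that one of them passes is at most $|\cM|(n+1)Le^{-n(I_0-\gamma)}\to0$.

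\step{Masking} Let $Q_{s|m,j}$ be the output law in state $s$ given $(m,j)$, and put $\Lambda_{m,j}=\frac1L\sum_l\Lambda^n(\cdot|c(m,j,l))$. In state~1, condition on $c(m,j-1,l)$ and $v^n(m,j)$, and apply Lemma~\ref{lem:soft} to the average over $l'$ with $\tau=n(I_1+\gamma/2)$. By the first Markov condition, the target distribution is $\Lambda^n(\cdot|c(m,j-1,l))$. After averaging over the conditioning, the information density is a sum of $n$ i.i.d.\ integrable terms with mean at most $I_1$. Hence, uniformly in $(m,j)$,
\[
\E\,\TV(Q_{1|m,j},\Lambda_{m,j-1})\to0,\qquad\text{and symmetrically}\qquad\E\,\TV(Q_{2|m,j},\Lambda_{m,j})\to0 .
\]
The averages over $j$ of $\Lambda_{m,j-1}$ and of $\Lambda_{m,j}$ are within $1/n$ in total variation. Thus the expected distance between the two output laws given $m$ vanishes.

\step{Expurgation} For each $m$, add this distance to the two error probabilities. Choose a codebook for which the sum is $o(1)$ on average over $m$, and keep the better half of the messages.
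\end{IEEEproof}

For the upper bound, let $\cG_s$ be the convex hull of the rows of $W_s$.

\begin{theorem}\label{thm:upper}
For a regular channel and a short key budget,
\begin{equation}\label{eq:upper}
C_\ell\le\max\big\{I(U;Y)\;:\;P_{Y|U}(\cdot|u)\in\cG_1\cap\cG_2\text{ for every }u\big\}.
\end{equation}
\end{theorem}

With no key and $g_1=g_2$, this is the bound of~\cite{WW20}. In that case the adversary can decode, so the outputs must match for almost every message. With a key, or with $g_1\ne g_2$, the same output may correspond to unrelated messages in the two states. We handle this by labeling each output with an explanation for each state.

\begin{IEEEproof}
Take a sequence of codes that achieves a rate $R$.

\step{Preparations} Let $\kappa_s(t|y^n)$ be the posterior pmf of $T$ given $Y_s^n=y^n$, taken to be uniform if $Q_s^n(y^n)=0$. Using fresh randomness, draw
\begin{equation}\label{eq:E}
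E_1\sim\kappa_2(\cdot|Y_1^n),\qquad E_2\sim\kappa_1(\cdot|Y_2^n),\qquad\text{and set}\qquad F_1\triangleq(T,E_1),\quad F_2\triangleq(E_2,T).
\end{equation}
Thus $E_s$ is a guess of $T$ by an observer who assumes the wrong state. The pmf of $(F_s,Y_s^n)$ is $Q_s^n(y^n)\kappa_1(t|y^n)\kappa_2(t'|y^n)$, and so
\begin{equation}\label{eq:match}
\TV\big(P_{F_1Y_1^n},P_{F_2Y_2^n}\big)=\TV(Q_1^n,Q_2^n)\to0 .
\end{equation}
The following lemma is the source of the threshold $\sqrt n$. It says that the wrong guess is almost determined by the input, so it carries almost no information about the channel noise.

\begin{lemma}\label{lem:key}
For a regular channel and a short key budget, $H(E_s|X^n)=o(n)$ for $s\in\{1,2\}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:key}.\end{IEEEproof}

\step{Forecasts} For a sequence $O^n$ over a fixed finite alphabet and a finite random variable $F$, define the random pmf
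\[
\fc[O|F]\triangleq\PP\big(O_\Theta=\cdot\,\big|\,F,O^{\Theta-1},\Theta\big).
\]
Its mean is $P_{O_\Theta}$, and its expected entropy is $\frac1nH(O^n|F)$.

\begin{lemma}\label{lem:forecast}
(i) Let $O^n$ be the output of a fixed DMC on input $X^n$, with $T-X^n-O^n$ a Markov chain. If $H(E|X^n)=o(n)$, then the distance from $\fc[O|T,E]$ to the convex hull of the rows of that DMC tends to zero in probability.

(ii) If the laws of $(F,O^n)$ and $(F',O'^n)$ are at total variation distance $o(1)$, then $\fc[O|F]$ and $\fc[O'|F']$ have the same limit law along any subsequence on which both converge in distribution.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:forecast}.\end{IEEEproof}

\step{Single-Letterization} Let $r_s=\fc[Y_s|F_s]$, and pass to a subsequence on which both converge in distribution. By Lemmas~\ref{lem:key} and~\ref{lem:forecast}(i), the limit law of $r_s$ is supported on $\cG_s$. By \eqref{eq:match} and Lemma~\ref{lem:forecast}(ii), the two limit laws coincide. A random pmf $r$ with this law therefore lies in $\cG_1\cap\cG_2$. From \eqref{eq:fano},
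\[
\frac1n\log|\cM|-o(1)\le\frac1nI(F_1;Y_1^n)\le H(\E r_1)-\E H(r_1),
\]
so $R\le H(\E r)-\E H(r)$. Splitting $r$ into the vertices of the polytope $\cG_1\cap\cG_2$ keeps $\E r$ and does not increase $\E H(r)$. Taking $U$ to be the vertex proves \eqref{eq:upper}.
\end{IEEEproof}

\begin{corollary}\label{cor:csi}
If the encoder is allowed to depend on the state, then \eqref{eq:upper} holds with equality for every regular channel and every short key budget.
\end{corollary}
\begin{IEEEproof}
Such an encoder amounts to a state-independent encoder for the channel with input $(x_1,x_2)$ and rows $W_s(\cdot|x_s)$. This channel is regular and has the same sets $\cG_s$. Apply Theorem~\ref{thm:upper} to it, and apply Theorem~\ref{thm:lower} with $V_1=V_2=U$ and constant $U_1,U_2$.
\end{IEEEproof}

\subsection{Channels That Simulate a Dynamical System}\label{sec:sim}

Let $q\ge2$, let $(\pi_j)_{j\in\mathcal J}$ be a finite list of strictly positive pmfs on $\ZZ_q\times\ZZ_q$, and let $\Pi$ be their convex hull. The \emph{channel of} $\Pi$ has $\cX=\mathcal J\times\ZZ_q^2$ and $\cY=\ZZ_q^3$. On input $X=(j,B,B')$, it draws $(A,A')\sim\pi_j$ and an independent uniform $N\in\ZZ_q$. Its output is
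\begin{equation}\label{eq:channel}
Y_1=(A,\ B,\ A'+B')\quad\text{in state 1},\qquad\qquad Y_2=(A',\ B',\ N)\quad\text{in state 2}.
\end{equation}
This channel is regular, with blocks $\ZZ_q\times\{b\}\times\ZZ_q$.

\begin{definition}
An \emph{orbit} of $\Pi$ is an infinite sequence of pmfs $p_0,p_1,\dots$ on $\ZZ_q$ with $p_t\otimes p_{t+1}\in\Pi$ for all $t$. The polytope $\Pi$ is \emph{recurrent} if there is a pair $(p,p')$ of random pmfs on $\ZZ_q$ such that
\begin{equation}\label{eq:rec}
p\otimes p'\in\Pi\ \text{ almost surely},\qquad p\overset{d}{=}p',\qquad\E\,p\ \text{ is uniform}.
\end{equation}
\end{definition}

A recurrent polytope has an orbit, namely almost every path of the stationary Markov chain whose consecutive pairs are distributed as $(p,p')$.

\begin{theorem}\label{thm:sim}
For every short key budget, the channel of $\Pi$ satisfies $C_\ell\le\log q$. Equality holds if and only if $\Pi$ is recurrent.
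\end{theorem}

\begin{IEEEproof}
Masking forces $A'+B'$ to look like pure noise, which uses up half of the entropy available in $(A',B')$. At rate $\log q$ the message takes the other half. No entropy is then left for dependence between $(A,B)$ and $(A',B')$.

\step{Achievability} Let $(p,p')$ satisfy \eqref{eq:rec}. In Theorem~\ref{thm:lower}, take $(V_1,V_2)=(p,p')$ and $(U_1,U_2)=(B,B')$, where $B,B'$ are uniform and independent of each other and of $(p,p')$. Draw $j$ from weights that depend only on $(p,p')$ and express $p\otimes p'$ as a mixture of the $\pi_j$. A fixed triangulation of $\Pi$ makes this choice measurable. Given $(p,p',B,B')$, the symbols $A\sim p$ and $A'\sim p'$ are then independent.

Given $(p,B,p')$, the output $Y_1$ consists of a sample from $p$, the symbol $B$, and an independent uniform symbol. Given $(p',B',p)$, the output $Y_2$ consists of a sample from $p'$, the symbol $B'$, and an independent uniform symbol. So the hypotheses of Theorem~\ref{thm:lower} hold. With $h=\E H(p)=\E H(p')$, we have
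\[
I(p,B;Y_1)=2\log q-h,\qquad I(B';Y_1|p,B,p')=\log q-h,\qquad I(B;Y_2|p',B',p)=0 .
\]
Hence $C_\ell\ge\log q$.

\step{The Upper Bound} Take codes that achieve a rate $R$. Generate both outputs from the same $(A^n,A'^n,N^n)$ as in \eqref{eq:channel}, write $Z_i=A_i'+B_i'$, and define $E_s,F_s$ by \eqref{eq:E}. Since $N^n$ is independent of $(T,X^n,A'^n)$, Lemma~\ref{lem:key} gives
\[
H(N^n|F_2,A'^n,B'^n)\ge H(N^n|E_2,T,X^n,A'^n)\ge n\log q-H(E_2|X^n)=n\log q-o(n).
\]
The variables in \eqref{eq:match} take $e^{O(n)}$ values, so this estimate transfers to state~1. Therefore
\[
H(A'^n,B'^n|T,A^n,B^n)\ge H(Z^n|F_1,A^n,B^n)\ge n\log q-o(n).
\]
Put $\Delta_n\triangleq I(A^n,B^n;A'^n,B'^n|T)$. By \eqref{eq:fano} in state~2,
\begin{align}
\log|\cM|-o(n)&\le I(T;A'^n,B'^n)\nonumber\\
&=H(A'^n,B'^n)-H(A'^n,B'^n|T,A^n,B^n)-\Delta_n\nonumber\\
&\le nH(A'_\Theta)-\Delta_n+o(n).\label{eq:defect}
\end{align}
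In particular, $R\le\log q$.

\step{The Case of Equality} Suppose that $C_\ell=\log q$, and take codes that achieve this rate. By \eqref{eq:defect}, $\Delta_n=o(n)$ and the pmf of $A'_\Theta$ tends to the uniform pmf.

The posterior $\kappa_2$ does not depend on the third output component, because that component is independent uniform noise in state~2. So $E_1$ is generated from $(A^n,B^n)$ and fresh randomness. Likewise, $E_2$ is generated from $(A'^n,B'^n)$ and fresh randomness, if we count $N^n$ as part of the latter. By data processing,
\begin{equation}\label{eq:dp}
I(A^n,E_1;A'^n,E_2|T)\le\Delta_n .
\end{equation}
Consider the three forecasts
\[
p^{(n)}=\fc[A|F_1],\qquad p'^{(n)}=\fc[A'|F_2],\qquad r^{(n)}=\fc[(A,A')|T,E_1,E_2].
\]
The first two are functions of the variables on which the third is conditioned. The chain rule and \eqref{eq:dp} thus give
\begin{align*}
n\,\E D\big(r^{(n)}\,\big\|\,p^{(n)}\otimes p'^{(n)}\big)&=H(A^n|T,E_1)+H(A'^n|T,E_2)-H(A^n,A'^n|T,E_1,E_2)\\
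&=I(A^n,E_1;A'^n,E_2|T)-I(E_1;E_2|T)\le\Delta_n=o(n).
\end{align*}
By Pinsker's inequality, $\|r^{(n)}-p^{(n)}\otimes p'^{(n)}\|_1\to0$ in probability. Next, $(A,A')$ is the output of a DMC with rows $\pi_j$. Lemmas~\ref{lem:key} and~\ref{lem:forecast}(i), with $E=(E_1,E_2)$, show that the distance from $r^{(n)}$ to $\Pi$ tends to zero in probability.

Let $(p,p')$ be a limit in distribution of $(p^{(n)},p'^{(n)})$ along a subsequence. Since $\Pi$ is closed, $p\otimes p'\in\Pi$ almost surely. By \eqref{eq:match}, the laws of $(F_1,A^n)$ and $(F_2,A'^n)$ are at distance $o(1)$, so Lemma~\ref{lem:forecast}(ii) gives $p\overset{d}{=}p'$. Finally, $\E\,p'=\lim P_{A'_\Theta}$ is uniform. Hence $\Pi$ is recurrent.
\end{IEEEproof}

It remains to choose $\Pi$. For part (b) of Theorem~\ref{thm:main} we need two more lemmas. A \emph{quadratic relation of size} $(d,m)$ is a set $\cR\subseteq[-1,1]^d\times[-1,1]^d$ given as a union of at most $m$ pieces. Each piece is cut out of the cube by at most $m$ weak polynomial inequalities, of degree at most two and with rational coefficients. An orbit of $\cR$ is an infinite sequence $\xi_0,\xi_1,\dots$ with $(\xi_t,\xi_{t+1})\in\cR$ for all $t$.

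\begin{lemma}\label{lem:encode}
For every $(d,m)$ there are a power of two $q$ and an integer $J$ with the following property. From a quadratic relation $\cR$ of size $(d,m)$, one can compute a rational polytope $\Pi$ of strictly positive pmfs on $\ZZ_q^2$, possibly empty and with at most $J$ vertices, that is recurrent if and only if $\cR$ has an orbit.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:encode}.\end{IEEEproof}

\begin{lemma}\label{lem:tm}
For some fixed $(d,m)$, it is undecidable whether a quadratic relation of size $(d,m)$ has an orbit.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:tm}.\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For part (a) we simulate a rotation by $\alpha$ that must avoid an open arc of length $\alpha$.

\step{The Family of Channels} Let $q=3$ and $\omega=e^{2\pi\ii/3}$. For $w,z\in\mathbb C$, define
\begin{equation}\label{eq:rot}
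\pi_{w,z}(a,a')=\frac19\Big[1+\frac14\re(w\omega^a)+\frac14\re(e^{\ii\alpha}w\omega^{a'})+\frac1{32}\re(z\omega^{a+a'})+\frac1{32}\re(e^{\ii\alpha}\omega^{a'-a})\Big].
\end{equation}
Let $\Pi_\alpha$ be the image under this affine map of the box
\[
-1\le\re w\le\cos(\alpha/2),\qquad|\im w|\le1,\qquad|\re z|\le1,\qquad|\im z|\le1 .
\]
Its elements are strictly positive pmfs, since $\frac{\sqrt2}{2}+\frac{\sqrt2+1}{32}<1$. We list the images of the $16$ corners of the box. The channel of $\Pi_\alpha$ then has $16\cdot9=144$ inputs and $27$ outputs.

\step{Recurrence} Put $p_w(a)=\frac13[1+\frac14\re(w\omega^a)]$, and note that $p_w$ determines $w$. The marginals of $\pi_{w,z}$ are $p_w$ and $p_{e^{\ii\alpha}w}$. Moreover,
\[
\re(w\omega^a)\re(e^{\ii\alpha}w\omega^{a'})=\tfrac12\re(e^{\ii\alpha}w^2\omega^{a+a'})+\tfrac12|w|^2\re(e^{\ii\alpha}\omega^{a'-a}).
\]
The characters of $\ZZ_3^2$ are linearly independent. So $\pi_{w,z}$ is a product if and only if $|w|=1$ and $z=e^{\ii\alpha}w^2$. The products in $\Pi_\alpha$ are therefore exactly
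\[
p_w\otimes p_{e^{\ii\alpha}w},\qquad w=e^{\ii\phi},\quad\phi\in[\alpha/2,\,2\pi-\alpha/2].
\]
If $\alpha=2\pi/k$ for an integer $k\ge2$, take $\phi$ uniform on $\{\alpha/2+t\alpha:0\le t<k\}$. This law is invariant under the rotation and has $\E\,w=0$, so $\Pi_\alpha$ is recurrent.

Conversely, an orbit of $\Pi_\alpha$ gives a progression $\phi_0+t\alpha$, $t\ge0$, that starts at $\phi_0\le2\pi-\alpha/2$ and avoids the open intervals of length $\alpha$ centered at $2\pi$ and $4\pi$. A progression with step $\alpha$ can cross such an interval only by landing on its left endpoint. It thus contains both $2\pi-\alpha/2$ and $4\pi-\alpha/2$, so $2\pi/\alpha$ is an integer. Theorem~\ref{thm:sim} now gives the first claim of (a).

\step{Absence of a Formula} By Wilkie's theorem~\cite{Wilkie}, the real field with exponentiation is o-minimal. This means that every subset of $\mathbb R$ defined by a formula as in Definition~\ref{def:formula} is a finite union of points and intervals. The transition probabilities of our channel are polynomials in $c=\cos(\alpha/2)$ and $\sqrt{1-c^2}$. If $C_\ell$ had a finite-letter formula, then
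\[
\{c\in[0,1):C_\ell=\log3\}=\{\cos(\pi/k):k=2,3,\dots\}
\]
would be such a set. But it is infinite and contains no interval. This proves (a).

\step{Undecidability} Take $(d,m)$ from Lemma~\ref{lem:tm}, and then $q=2^k$ and $J$ from Lemma~\ref{lem:encode}. Given $\cR$, compute the vertices of $\Pi$. If there are none, $\cR$ has no orbit. Otherwise, repeat vertices to obtain a list of length exactly $J$. The channel of $\Pi$ has rational entries, $Jq^2$ inputs and $q^3$ outputs. By Theorem~\ref{thm:sim}, it satisfies $C_\ell\ge k\log2$ if and only if $\cR$ has an orbit. Lemma~\ref{lem:tm} now proves (b).
\end{IEEEproof}

\subsection{Examples}

Our first example shows that the entire capacity can depend on the key threshold. A binary signal arrives in one of two bands, the other band carries noise, and the identity of the active band is the secret:
\[
Y_1=(X\oplus N_\epsilon,\ N),\qquad Y_2=(N,\ X\oplus N_\epsilon).
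\]
Here $N$ is a fair bit, and $N_\epsilon$ is an independent bit that equals one with probability $\epsilon\in(0,\frac12)$. The channel is regular, and $\cG_1\cap\cG_2$ contains only the uniform pmf. Theorem~\ref{thm:upper}, and Theorem~\ref{thm:long} with $U=X$ uniform, give
\[
C_\ell=\begin{cases}0&\text{if }\ell_n=O(\sqrt n),\\ \log2-h_{\mathrm b}(\epsilon)&\text{if }\ell_n/\sqrt n\to\infty.\end{cases}
\]
The second value is the capacity without any masking constraint. For $\epsilon=0$, uncoded transmission masks the state perfectly, and a receiver that knows the state decodes it. So regularity cannot be dropped from Theorem~\ref{thm:upper}.

In our second example, chains do all the work and the key is useless. Let the rows of $W_1$ be linearly independent, and let $W_2(\cdot|x)=W_1(\cdot|\sigma(x))$ for a permutation $\sigma$ of $\cX$. Then $P_{Y_1}=P_{Y_2}$ holds exactly when $P_X$ is invariant under $\sigma$. Apply Theorem~\ref{thm:lower} with $V_1=X$, $V_2=\sigma(X)$ and constant $U_1,U_2$, and apply the converse of Theorem~\ref{thm:long} with $\rho=\infty$. For every key budget, $C_\ell$ equals the maximum of $I(X;Y_1)$ over the invariant pmfs. This includes the channel that either flips all bits or flips none, which was used in~\cite{WW20}.

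\subsection{Discussion}

\begin{itemize}
\item The transmitter may or may not know the state, and the key may be short or long. For regular channels, three of these four cases have a single-letter capacity. This follows from Corollary~\ref{cor:csi} and from Theorem~\ref{thm:long}, which also applies to the channel in the proof of that corollary. Theorem~\ref{thm:main} shows that the fourth case has none.
\item Theorem~\ref{thm:main} extends to any larger number of states, by repeating one of the two channels. The converse of Theorem~\ref{thm:long} is specific to two states.
\item Theorem~\ref{thm:main}(a) does not exclude expressions with auxiliary alphabets of unbounded size, such as \eqref{eq:lower}. Part (b) shows that no expression of any kind yields a procedure for deciding whether a given rate is achievable.
\item Part (b) concerns exact comparison with a rate. We do not claim that the capacity cannot be approximated.
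\end{itemize}

\section{Conclusion}\label{sec:concl}

We studied state masking over a two-state compound channel whose state is unknown to the transmitter. With at most $O(\sqrt n)$ key bits, an optimal code may have to follow the orbit of a prescribed dynamical system. As a result, the capacity has no finite-letter formula and is undecidable, which answers the question left by Wang and Wornell in the negative. With any key that grows faster than $\sqrt n$ and has a limiting rate, the capacity is given by \eqref{eq:long}.

Two questions remain. The first is whether some algorithm approximates the keyless capacity. The second concerns a fixed bound $\delta>0$ on the total variation distance, as in~\cite{SYTA}. Chains with about $1/\delta$ links are then enough for masking, and it would be interesting to know how the capacity depends on $\delta$.

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

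By symmetry it suffices to treat $E_2$. We show that reliable decoding regions survive a perturbation of about $\sqrt n$ output symbols, whereas sets of exponentially small probability do not. The use of hypercontractivity for such a purpose goes back to Ahlswede and G\'acs~\cite{AG}.

We need the following result~\cite[Lemma 3.2, Theorems 3.5 and A.1]{DSC}. For every $\lambda>0$ there is $\beta\in(0,1]$ with this property. Let $\nu=\nu_1\otimes\dots\otimes\nu_n$, where all nonzero values of each pmf $\nu_i$ are at least $\lambda$. Let $S$ be the Markov operator that redraws each coordinate from $\nu_i$, independently with probability $\eta$. Then $\|Sf\|_2\le\|f\|_{1+(1-\eta)^\beta}$ for all $f$, with norms taken under $\nu$. Since $(1-\eta)^\beta\le1-\beta\eta$, every set $\cD$ satisfies
\begin{equation}\label{eq:hyper}
\|S\mathbf 1_{\cD}\|_2\le\nu(\cD)^{\frac12+\frac{\beta\eta}4}.
\end{equation}

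Let $\lambda$ be the smallest positive transition probability of $W_1,W_2$, and let $\theta=1/(2|\cY|)$. Fix $\gamma>0$. Because the budget is short, we can fix a constant $a>0$ so large that
\begin{equation}\label{eq:a}
|\cK|\exp\big(-\beta\theta\gamma a\sqrt n/4\big)\to0 .
\end{equation}
Put $\eta=a/\sqrt n$. Obtain $\tilde Y_s^n$ from $Y_s^n$ by replacing each symbol, independently with probability $\eta$, by a uniform symbol from its own block. This operation is the same in both states. For $t=(m,k)$, let $\cD_t=\{y^n:g_1(y^n,k)=m\}$. Every $y^n$ lies in exactly $|\cK|$ of these sets.

\step{Step 1: The Decoding Regions Survive} Let $\epsilon_n=\PP(Y_1^n\notin\cD_T)$, which tends to zero. Given an input symbol $x$, the perturbed output symbol has pmf $(1-\eta)W_1(\cdot|x)+\eta u$, where $u$ is uniform on the support of $W_1(\cdot|x)$. Its $\chi_2$-divergence from $W_1(\cdot|x)$ is at most $\eta^2/\lambda$. So the density of the law of $(T,X^n,\tilde Y_1^n)$ with respect to that of $(T,X^n,Y_1^n)$ has second moment at most $(1+\eta^2/\lambda)^n\le e^{a^2/\lambda}$. By the Cauchy--Schwarz inequality,
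\[
\PP(\tilde Y_1^n\notin\cD_T)\le\big(\epsilon_ne^{a^2/\lambda}\big)^{1/2}\to0 .
\]
By \eqref{eq:match}, the laws of $(T,Y_1^n)$ and $(E_2,Y_2^n)$ are at distance $o(1)$. Hence
\begin{equation}\label{eq:survive}
\PP\big(Y_2^n\in\cD_{E_2},\ \tilde Y_2^n\in\cD_{E_2}\big)\to1 .
\end{equation}

\step{Step 2: Small Regions Do Not Survive} Condition on $X^n=x^n$. Let $\nu_i=W_2(\cdot|x_i)$, let $\nu$ be their product, and let $u_i$ be uniform on the support of $\nu_i$. Then $u_i=\theta\nu_i+(1-\theta)\bar\nu_i$ for a pmf $\bar\nu_i$ on that support. Put
\[
\eta_2=(1-\theta)\eta,\qquad\eta_1=\theta\eta/(1-\eta_2)\ge\theta\eta .
\]
The perturbation can be carried out in two stages. First redraw coordinate $i$ from $\nu_i$ with probability $\eta_1$, and then redraw it from $\bar\nu_i$ with probability $\eta_2$. Let $S_1,S_2$ be the operators of the two stages, and let $\tilde\nu$ be the image of $\nu$ under the second stage. The operator $S_1$ is self-adjoint under $\nu$, and $0\le S_2\mathbf 1_{\cD}\le1$. By \eqref{eq:hyper},
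\[
\PP\big(Y_2^n\in\cD,\ \tilde Y_2^n\in\cD\,\big|\,X^n=x^n\big)=\langle S_1\mathbf 1_{\cD},S_2\mathbf 1_{\cD}\rangle_\nu\le\nu(\cD)^{\frac12+\frac{\beta\theta\eta}4}\,\tilde\nu(\cD)^{\frac12}.
\]
Call $t$ \emph{light} for $x^n$ if $\nu(\cD_t)\le e^{-\gamma n}$. We have $\sum_t\nu(\cD_t)=\sum_t\tilde\nu(\cD_t)=|\cK|$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:light}
\sum_{t\text{ light}}\PP\big(Y_2^n\in\cD_t,\ \tilde Y_2^n\in\cD_t\,\big|\,X^n=x^n\big)\le|\cK|\,e^{-\beta\theta\eta\gamma n/4}.
\end{equation}
By \eqref{eq:a}, this tends to zero uniformly in $x^n$.

\step{Step 3: Counting} By \eqref{eq:survive} and \eqref{eq:light}, the probability that $E_2$ is light for $X^n$ tends to zero. For each $x^n$, at most $|\cK|e^{\gamma n}$ values of $t$ are not light. Hence
\[
H(E_2|X^n)\le\log2+\log|\cK|+\gamma n+o(1)\log(|\cM||\cK|)=\gamma n+o(n).
\]
Since $\gamma>0$ is arbitrary, the lemma follows.

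\section{Proof of Lemma~\ref{lem:forecast}}\label{app:forecast}

(i) Let $\widetilde W$ be the DMC and $\mathcal H_i=(T,E,O^{i-1})$. Put $r_i=P_{O_i|\mathcal H_i}$ and $\bar r_i=\E[\widetilde W(\cdot|X_i)\,|\,\mathcal H_i]$. The pmf $\bar r_i$ lies in the convex hull of the rows. The conditional pmf of $O_i$ given $(X^n,T,O^{i-1})$ is $\widetilde W(\cdot|X_i)$. So the convexity of relative entropy gives
\[
\E D(r_i\|\bar r_i)\le\E D\big(P_{O_i|\mathcal H_i,X^n}\,\big\|\,\widetilde W(\cdot|X_i)\big)=I(O_i;E|X^n,T,O^{i-1}).
\]
The right sides sum to $I(O^n;E|X^n,T)\le H(E|X^n)=o(n)$. Pinsker's inequality completes the proof.

(ii) Let $\delta_n$ be the total variation distance, and fix $i$. Let $P,P'$ be the pmfs of $(F,O^{i-1})$ and $(F',O'^{\,i-1})$. Let $\varphi(h),\varphi'(h)$ be the corresponding conditional pmfs of the $i$th symbol given a history $h$, chosen arbitrarily where undefined. Then
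\[
\sum_hP(h)\|\varphi(h)-\varphi'(h)\|_1\le\sum_h\|P(h)\varphi(h)-P'(h)\varphi'(h)\|_1+\|P-P'\|_1\le4\delta_n .
\]
Let $\psi$ be a function on pmfs that takes values in $[0,1]$ and is $1$-Lipschitz for $\|\cdot\|_1$. It follows that $|\E_P\,\psi(\varphi)-\E_{P'}\psi(\varphi')|\le5\delta_n$. Average over $i$ and pass to the limit. Such functions $\psi$ determine a law on the simplex, so the two limit laws agree.

\section{Proof of Lemma~\ref{lem:encode}}\label{app:encode}

We first make all constraints affine in the current point and affine in the next point. We then read them as linear constraints on a joint pmf. An equation counts as two inequalities.

\step{Step 1: Bi-affine Form} Let the $i$th piece of $\cR$ be given by the inequalities $f_{il}(\xi,\xi^+)\ge0$. A \emph{record} is a vector $(\xi,\xi^+,\mu,\lambda)$ with entries in $[-1,1]$ such that
\begin{itemize}
\item $\mu$ lists all products of two coordinates of $(\xi,\xi^+)$, squares included;
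\item $\lambda$ is a pmf on the pieces;
\item $\lambda_if_{il}(\xi,\xi^+)\ge0$ for all $i,l$.
\end{itemize}
A pair $(\xi,\xi^+)$ extends to a record if and only if it lies in $\cR$. Each $f_{il}$ is affine in $(\xi,\xi^+,\mu)$, so records are defined by inequalities of degree at most two. By repeating pieces, we may assume that the length $e$ of a record depends only on $(d,m)$.

Let $r=2e$. For $w=(\omega_1,\omega_2)$ and $w'=(\omega_1',\omega_2')$ in $[-1,1]^e\times[-1,1]^e$, write $w\to w'$ if the following hold: $\omega_1'=\omega_2$, this common vector is a record, and the $\xi^+$-part of $\omega_2$ equals the $\xi$-part of $\omega_2'$. The relation $\to$ has an orbit if and only if $\cR$ does. In each quadratic monomial of the record conditions, take one factor from $\omega_2$ and the other from $\omega_1'$. Then the relation $\to$, including the bounds on the coordinates, is defined by inequalities of the form
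\begin{equation}\label{eq:biaffine}
\sum_{j,k=0}^rc_{jk}\,w_jw_k'\ge0,\qquad\text{where }w_0=w_0'=1 .
\end{equation}
Their coefficients are rational, and their number is bounded in terms of $(d,m)$.

\step{Step 2: The Polytope} Let $q\ge r+2$ be a power of two. For $0\le j\le r$, define $\zeta_j(a)=2q^2(\mathbf 1\{a=j\}-1/q)$ on $\ZZ_q$. Let $\Pi$ be the set of pmfs $\pi$ on $\ZZ_q^2$ such that $\pi(a,a')\ge1/(4q^2)$ for all $a,a'$, and
\[
\E_\pi\zeta_0(A)=\E_\pi\zeta_0(A'),\qquad\E_\pi[\zeta_0(A)\zeta_0(A')]=1,\qquad\sum_{j,k}c_{jk}\,\E_\pi[\zeta_j(A)\zeta_k(A')]\ge0,
\]
with one constraint of the last kind for each inequality \eqref{eq:biaffine}. This is a rational polytope. Its dimension and its number of constraints are bounded in terms of $(d,m)$, and hence so is its number of vertices.

\step{Step 3: Recurrence Gives an Orbit} For a pmf $p$, put $z_j(p)=\E_p\zeta_j$ and $w_j(p)=z_0(p)z_j(p)$. If $p\otimes p'\in\Pi$, then $z_0(p)=z_0(p')=\pm1$. Thus $w_0(p)=w_0(p')=1$ and $w_j(p)w_k(p')=z_j(p)z_k(p')$, which gives $w(p)\to w(p')$. A recurrent $\Pi$ has an orbit, so $\to$ and $\cR$ have one too.

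\step{Step 4: An Orbit Gives Recurrence} Take an orbit of $\to$. Let $(w,w')$ be distributed according to a weak limit point of the empirical distributions of its consecutive pairs. Then $w\overset{d}{=}w'$, and $w\to w'$ almost surely because the relation is closed. For $z\in[-1,1]^{r+1}$, define a pmf $p_z$ by
\[
p_z(j)=\frac1q+\frac{z_j}{2q^2}\quad(0\le j\le r),\qquad p_z(q-1)=\frac1q-\sum_{j=0}^r\frac{z_j}{2q^2},
\]
with value $1/q$ elsewhere. Then $p_z\ge1/(2q)$, $\E_{p_z}\zeta_j=z_j$, and $\frac12(p_z+p_{-z})$ is uniform. Let $\varsigma$ be an independent fair sign. The pair $p=p_{\varsigma(1,w)}$, $p'=p_{\varsigma(1,w')}$ satisfies \eqref{eq:rec}.

\section{Proof of Lemma~\ref{lem:tm}}\label{app:tm}

A Turing machine is \emph{immortal} if it runs forever from some configuration, where the initial control state and the contents of all cells of the two-way infinite tape are arbitrary. Hooper~\cite{Hooper} proved that immortality is undecidable. We simulate any machine by a quadratic relation of fixed size, with the machine stored in the coefficients.

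\step{Step 1: The Instruction Table} Number the control states and the tape symbols within $\{0,\dots,g-1\}$, where $g\ge2$. An instruction $(\sigma,b,\sigma',c,e)$ says that in control state $\sigma$, on reading $b$, the machine enters $\sigma'$, writes $c$, and moves right if $e=1$ or left if $e=0$. The machine halts when no instruction applies. Following G\"odel's device, put
\[
\Gamma=(2g^4)!,\qquad G(\sigma,b,\sigma',c,e)=1+\Gamma\big(1+\sigma+gb+g^2\sigma'+g^3c+g^4e\big).
\]
The values of $G$ on integer tuples in the stated ranges exceed one and are pairwise coprime. Indeed, a prime that divides two of them divides their difference, and hence divides $\Gamma$, which is impossible. Let $\Omega$ be the product of $G$ over all instructions. Then such a tuple is an instruction if and only if its value of $G$ divides $\Omega$.

\step{Step 2: The Relation} A point has nine real coordinates:
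\[
\sigma,b\in[0,g-1],\qquad t_{\mathrm L},t_{\mathrm R}\in[0,1],\qquad y\in[0,g-1]^4\times[0,\Omega].
\]
Primes denote the next point. The relation is the union of five counting moves and two machine moves. A \emph{counting move} decreases one coordinate of $y$ by $1$ and changes nothing else. A \emph{machine move} with direction $e\in\{0,1\}$ requires, with $c\triangleq y_4'$,
\[
y=0,\qquad(y_1',y_2',y_3')=(\sigma,b,\sigma'),\qquad G(\sigma,b,\sigma',c,e)\,y_5'=\Omega .
\]
For $e=1$ it also requires
\begin{equation}\label{eq:tape}
2g\,t_{\mathrm L}'=t_{\mathrm L}+2c,\qquad2g\,t_{\mathrm R}=t_{\mathrm R}'+2b' .
\end{equation}
For $e=0$ it requires \eqref{eq:tape} with $\mathrm L$ and $\mathrm R$ exchanged. After rescaling each coordinate to $[-1,1]$, this is a quadratic relation whose size does not depend on the machine.

\step{Step 3: An Infinite Computation Gives an Orbit} Let $\sigma$ be the control state and $b$ the scanned symbol. Encode each half-tape $a_1,a_2,\dots$, read outward from the head, as $\sum_{k\ge1}2a_k(2g)^{-k}\in[0,1]$, and start with $y=0$. The first equation in \eqref{eq:tape} pushes $c$ onto one half-tape, and the second pops $b'$ from the other. Each step of the computation is thus a machine move with an integer vector $y'$. We follow it by counting moves that return $y$ to zero.

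\step{Step 4: An Orbit Gives an Infinite Computation} Counting moves cannot continue forever, so an orbit contains infinitely many machine moves. Between two consecutive machine moves, $y$ falls to exactly zero in unit steps. Hence the vector $y'$ of every machine move is integral, and by Step~1 the tuple $(\sigma,b,\sigma',c,e)$ is an instruction. The value $b'$ is an integer too, since it is the $b$ of the next machine move.

A real number can be written in at most one way as an even integer plus a number in $[0,1]$. So a pop applied to the result of a push returns the pushed symbol and restores the previous value. Thus $t_{\mathrm L}$ and $t_{\mathrm R}$ behave as stacks, and the head reads back what it last wrote whenever it revisits a cell. A pop that matches no earlier push is a first visit to a cell. Take the symbols read on first visits as the initial tape, and fill the unvisited cells arbitrarily. The machine runs forever from this configuration.

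The relation therefore has an orbit if and only if the machine is immortal, and the lemma follows from Hooper's theorem.

\begin{thebibliography}{99}

\bibitem{SYTA} S.~Salehkalaibar, M.~H. Yassaee, V.~Y.~F. Tan, and M.~Ahmadipour, ``State masking over a two-state compound channel,'' arXiv:2012.01706, 2020.

\bibitem{BBT} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacity of a class of channels,'' \emph{Ann. Math. Statist.}, vol.~30, no.~4, 1959.

\bibitem{WW20} L.~Wang and G.~W. Wornell, ``Communication subject to state obfuscation,'' in \emph{Proc. Int. Zurich Seminar Inf. Commun.}, 2020.

\bibitem{MS} N.~Merhav and S.~Shamai, ``Information rates subject to state masking,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~6, 2007.

\bibitem{WW24} L.~Wang and G.~W. Wornell, ``Communication over discrete channels subject to state obfuscation,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~12, 2024.

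\bibitem{Lev} O.~Lev, M.~Ho, L.~Wang, and G.~W. Wornell, ``On the capacity of scalar Gaussian channels subject to state obfuscation,'' in \emph{Proc. Allerton Conf.}, 2024.

\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.

\bibitem{WWZ} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.

\bibitem{TB} M.~Tahmasbi and M.~R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.

\bibitem{ZZL} Q.~Zhang, L.~Zhou, and X.~Li, ``Exact second-order asymptotics for covert communication over DMCs with variational distance constraints,'' arXiv:2609.24675, 2026.

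\bibitem{HK} J.~Hou and G.~Kramer, ``Effective secrecy: Reliability, confusion and stealth,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{BL} M.~R. Bloch and J.~N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, 2013.

\bibitem{Korner} J.~K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.

\bibitem{EP} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' \emph{Nature Commun.}, vol.~9, 2018.

\bibitem{Agarwal} M.~Agarwal, ``Non-existence of a certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv:1804.05977, 2018.

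\bibitem{Majumdar} A.~Majumdar, ``Shannon meets G\"odel--Tarski--L\"ob: Undecidability of Shannon feedback capacity for finite-state channels,'' arXiv:2603.17317, 2026.

\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~6, 2023.

\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302, 2025.

\bibitem{Wilkie} A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, no.~4, 1996.

\bibitem{GMM} A.~G\'omez, C.~Mej\'ia, and J.~A. Montoya, ``Defining the almost-entropic regions by algebraic inequalities,'' \emph{Int. J. Inf. Coding Theory}, vol.~4, no.~1, 2017.

\bibitem{Moore} C.~Moore, ``Unpredictability and undecidability in dynamical systems,'' \emph{Phys. Rev. Lett.}, vol.~64, no.~20, 1990.

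\bibitem{Hooper} P.~K. Hooper, ``The undecidability of the Turing machine immortality problem,'' \emph{J. Symbolic Logic}, vol.~31, no.~2, 1966.

\bibitem{Blondel} V.~D. Blondel, O.~Bournez, P.~Koiran, C.~H. Papadimitriou, and J.~N. Tsitsiklis, ``Deciding stability and mortality of piecewise affine dynamical systems,'' \emph{Theoret. Comput. Sci.}, vol.~255, 2001.

\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\bibitem{LMSY} R.~Liu, I.~Mari\'c, P.~Spasojevi\'c, and R.~D. Yates, ``Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{AG} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, no.~6, 1976.

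\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste, ``Logarithmic Sobolev inequalities for finite Markov chains,'' \emph{Ann. Appl. Probab.}, vol.~6, no.~3, 1996.

\end{thebibliography}

\end{document}
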